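\documentclass[10pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{Homology of finitely generated metabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We answer a question of Baumslag by proving a structure theorem for the integral homology of finitely generated metabelian groups: each homology group is a finitely generated module over a polynomial ring over $\Z$. Conversely, every such module is a direct summand of the Schur multiplier of one of these groups. We show that a presentation of the module can be computed from a presentation of the group, and that every non-zero homology class survives in a finite quotient of the group. The structure theorem, the algorithm and the detection in finite quotients all fail for abelian-by-nilpotent groups.
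\end{abstract}
\maketitle

\section{Introduction}
Finitely generated metabelian groups are one of the main meeting points of group theory and commutative algebra. If $G$ is such a group, $A$ is its derived subgroup and $Q=G/A$, then $A$ is a finitely generated module over the Noetherian ring $\Z Q$. From this observation, Hall deduced that $G$ satisfies the maximal condition on normal subgroups and is residually finite~\cite{Hall54,Hall59}.

Much less is known about the integral homology groups $H_n(G)=H_n(G,\Z)$. For finitely presented groups in general, they are almost arbitrary from degree three on~\cite{BDM}. In the metabelian case, Baumslag showed that already the Schur multiplier $H_2(G)$ often fails to be finitely generated~\cite{Baumslag}, and the higher groups were studied by Baumslag and Dyer~\cite{BD}. Kuz'min developed a homology theory for free abelianized extensions, which include the free metabelian groups~\cite{Kuzmin}. Groves proved that a split metabelian group which is finitely generated and has finitely generated homology in all degrees has finite rank~\cite{Groves}, and Kochloukova removed the splitting hypothesis~\cite{Kochloukova}. These results concern particular families of groups, or groups with small homology. Baumslag asked what can be said about the integral homology of an \emph{arbitrary} finitely generated metabelian group. This is Problem~(M5) in the list of Baumslag, Myasnikov and Shpilrain~\cite{BMS}.

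In this paper, we answer the question by extending Hall's theory to homology in all degrees. We prove that $H_n(G)$ is a finitely generated module over a polynomial ring over $\Z$ in finitely many variables, see Theorem~\ref{thm:module}. In particular, its torsion subgroup has finite exponent, and it becomes free after inverting finitely many primes. Conversely, for each such module $M$, some finite power of $M$ is a Schur multiplier up to a free summand of finite rank (Proposition~\ref{pro:realization}). We do not list the isomorphism types of the groups $H_n(G)$, but for every $n\geq2$ we determine exactly which abelian groups occur as their direct summands and as their subgroups (Theorem~\ref{thm:characterization}).

The module structure has two further applications. First, every non-zero class in $H_n(G)$ has non-zero image in the homology of some finite quotient of $G$ (Theorem~\ref{thm:finite}). In degree two, this implies that the non-abelian exterior square of $G$ is residually finite, which Teixeira, Rocha and Kochloukova recently proved for finitely presented $G$ and in some further cases~\cite{TRK}. Second, a finite presentation of the module $H_n(G)$ can be computed. One can therefore decide whether $H_n(G)$ is trivial or finitely generated, and find its rank and the exponent of its torsion (Theorem~\ref{thm:algorithm}). Theorems~\ref{thm:module} and~\ref{thm:finite} hold for virtually metabelian groups as well. Examples~\ref{ex:rationals} and~\ref{ex:undecidable} show that none of the three theorems extends to abelian-by-nilpotent groups.

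Regarding tensor and exterior powers of $A$ as modules over commutative rings is a standard technique; see~\cite{Groves,Kochloukova} and, in degree two, \cite{IM}. The difficulty is that the rows of the spectral sequence of the extension are then modules over \emph{different} rings, so that one has no control over the differentials. We use instead the multiplicative monoid of elements of $\Z Q$ of augmentation one. By means of the Magnus embedding~\cite{Magnus,RS}, we let it act on a chain complex computing the homology of $G$ (Proposition~\ref{pro:complex}). Actions of this kind, on the group itself, have appeared before. Baumslag, Mikhailov and Orr use this monoid to build their telescope~\cite[Section~10]{BMO}, and Letourmy obtains a commutative monoid of endomorphisms from a multiplicative form of the Magnus embedding~\cite{Letourmy}. The crucial point here is that finitely many elements of the monoid suffice to make all the rows up to a given degree finitely generated at once (Proposition~\ref{pro:norms}).

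The rest of the paper has four sections. Section~\ref{sec:norms} collects the commutative algebra. Section~\ref{sec:groupoids} introduces Magnus groupoids and the chain complex. In Section~\ref{sec:homology}, we prove the three theorems on $H_n(G)$. Section~\ref{sec:multipliers} constructs groups with prescribed Schur multipliers and ends with the characterization.

\section{Norms}
\label{sec:norms}
\begin{notation}
Tensor products and exterior powers without a subscript are taken over $\Z$. The rank of an abelian group $M$ is the dimension of $M\otimes\mathbb Q$, and $\bigoplus_\omega M$ is the direct sum of countably many copies of $M$. By a polynomial ring we mean a polynomial ring over $\Z$ in finitely many variables.
\end{notation}

We will use the following algorithms for submodules of free modules of finite rank over polynomial rings~\cite{AL,BCM}. Given finitely many generators, one can compute a Gr\"obner basis, decide membership, and compute generators for their relations. One can also compute generators for the elements of the submodule that involve only a prescribed set of variables. Consequently, kernels and cokernels of maps between finitely presented modules over finitely presented commutative rings can be computed.

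The first part of the next proposition is essentially Hall's generic freeness lemma~\cite{Hall59}. We include a proof because we need it in effective form.

\begin{proposition}
\label{pro:additive}
Let $M$ be a finitely generated module over a polynomial ring $S$.
\begin{enumerate}
\item The torsion subgroup of $M$ has finite exponent and is a direct summand. For some $m\geq1$, the $\Z[1/m]$-module $M\otimes\Z[1/m]$ is free and the abelian group $M$ embeds in $\bigoplus_\omega(\Z/m\oplus\Z[1/m])$.
\item From a finite presentation of $M$ one can compute its rank and the exponent of its torsion subgroup. One can also decide whether $M$ is a finitely generated abelian group and, if so, find its isomorphism type.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $M=S^k/N$ and list the monomials $\mu_1<\mu_2<\cdots$ of $S^k$ in a monomial order that refines the degree. Let $M_\nu\subseteq M$ be the additive subgroup generated by the images of $\mu_1,\dots,\mu_\nu$, and fix a Gr\"obner basis of $N$. Then $M_\nu/M_{\nu-1}\cong\Z/c_\nu$, where $c_\nu$ is the greatest common divisor of the leading coefficients of those basis elements whose leading monomial divides $\mu_\nu$. If there are none, then $c_\nu=0$.

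Let $m$ be the absolute value of the product of all the leading coefficients. Every non-zero $c_\nu$ divides $m$, so $M\otimes\Z[1/m]$ is free on the $\mu_\nu$ with $c_\nu=0$. The torsion subgroup $M_{\mathrm{tor}}$ is thus the union of the submodules $\ker(m^r\colon M\to M)$. This chain is stationary from its first repetition on. Hence $M_{\mathrm{tor}}$ has finite exponent, which can be computed. A pure subgroup of finite exponent is a direct summand and a direct sum of cyclic groups~\cite[Theorems 6 and 7]{Kaplansky}. Since $M/M_{\mathrm{tor}}$ embeds in $M\otimes\Z[1/m]$, we obtain (1) after multiplying $m$ by the exponent.

Let $b$ bound the exponents of the variables in the Gr\"obner basis. The number $c_\nu$ does not change if the exponents of $\mu_\nu$ that exceed $b$ are lowered to $b$. We can therefore determine the cardinalities, finite or infinite, of $\{\nu:c_\nu=0\}$ and $\{\nu:c_\nu\neq1\}$. The first is the rank of $M$. The second is finite if and only if $M=M_\nu$ for some $\nu$, that is, if and only if $M$ is a finitely generated group. In that case we can find such a $\nu$. A presentation of $M_\nu$ is obtained by choosing an element of $N$ with leading term $c_i\mu_i$ for each $i\leq\nu$ with $c_i\neq0$.
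\end{proof}

\begin{definition}
Let $M$ be a finitely generated module over a polynomial ring $S$. We denote by $\widehat M$ the inverse limit of the finite quotient modules of $M$. An inverse sequence $(M^{(m)})_{m\geq1}$ of finitely generated $S$-modules, with compatible maps $M\to M^{(m)}$, \emph{approximates} $M$ if the induced map $\widehat M\to\varprojlim_m\widehat{M^{(m)}}$ is bijective.
\end{definition}

\begin{lemma}
\label{lem:approx}
Let $S$ be a polynomial ring.
\begin{enumerate}
\item For every finitely generated $S$-module $M$, the map $M\to\widehat M$ is injective.
\item Let $M_1\to\dots\to M_5$ be an exact sequence of finitely generated $S$-modules, mapping compatibly to an inverse sequence of such exact sequences $M_1^{(m)}\to\dots\to M_5^{(m)}$. If $(M_k^{(m)})_m$ approximates $M_k$ for $k=1,2,4,5$, then it does so for $k=3$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a finitely generated commutative ring, maximal ideals have finite index, and so do the powers of any ideal of finite index. Let $0\neq c\in M$ and let $\mathfrak m$ be a maximal ideal containing the annihilator of $c$. By Krull's intersection theorem, $c\notin\mathfrak m^rM$ for some $r$. This proves (1).

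Let $M''\subseteq M'\subseteq M$ be submodules with $M'/M''$ finite, and let $\mathfrak c$ be the annihilator of $M'/M''$. The Artin--Rees lemma gives $M'\cap\mathfrak c^rM\subseteq M''$ for some $r$. So the topology defined by the submodules of finite index of $M$ induces the corresponding topology of $M'$, and $M\mapsto\widehat M$ is exact. Inverse limits of compact groups are also exact. Hence (2) follows from the five lemma.
\end{proof}

\begin{notation}
\label{not:Q}
Until the end of Section~\ref{sec:homology}, we fix an integer $n\geq1$, a finitely generated virtually abelian group $Q$, and a free abelian normal subgroup $Q_0$ of finite index in $Q$. We denote by $\varepsilon\colon\Z Q\to\Z$ the augmentation and by $I$ its kernel. We let $L=\Z Q_0$, we let $R\subseteq L$ be the subring fixed under conjugation by $Q$, and we put
\[
\Sigma=\{\lambda\in R:\varepsilon(\lambda)=1\}.
\]
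\end{notation}

The ring $R$ is central in $\Z Q$, so $\Sigma$ is a commutative monoid under multiplication. Since $Q$ acts on $L$ through a finite group, Noether's theorem shows that $R$ is a finitely generated ring and that $L$ is a finitely generated $R$-module. The ring $\Z Q$ is free of finite rank over $L$ on both sides, hence Noetherian.

\begin{definition}
The $j$-th \emph{norm} of $\lambda\in\Sigma$ is $\lambda^{\otimes j}=\lambda\otimes\dots\otimes\lambda\in L^{\otimes j}$. For a finite subset $Y\subseteq\Sigma$, let $S_Y$ be the polynomial ring with one variable $s_y$ for each $y\in Y$. We make $L^{\otimes j}$ an $S_Y$-algebra by sending $s_y$ to $y^{\otimes j}$.
\end{definition}

For every $L$-module $K$, the groups $K^{\otimes j}$ and $\ext{j}K$ are then $S_Y$-modules, with
\[
s_y(a_1\wedge\dots\wedge a_j)=ya_1\wedge\dots\wedge ya_j.
\]
When $j=0$, each variable acts as the identity of $\Z$.

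\begin{proposition}
\label{pro:norms}
There is a finite subset $Y\subseteq\Sigma$ such that $L^{\otimes j}$ is a finitely generated $S_Y$-module for all $0\leq j\leq n$.
\end{proposition}
\begin{proof}
Choose generators $x_1,\dots,x_k$ of the ring $R$ with $\varepsilon(x_l)=0$. Define polynomials in $\Z[T]$ by
\[
f_0=1+T,\qquad f_r=1+Tf_0f_1\cdots f_{r-1}.
\]
They are monic of positive degree, have constant term $1$, and any two of them generate the unit ideal. We take
\begin{equation}
\label{eq:Y}
Y=\{f_r(x_l):0\leq r<n,\ 1\leq l\leq k\}\subseteq\Sigma.
\end{equation}

Let $1\leq j\leq n$ and let $B$ be the image of $S_Y$ in $L^{\otimes j}$. Fix $x=x_l$ and denote by $x^{(1)},\dots,x^{(j)}$ its copies in the $j$ tensor factors. We claim that these elements are integral over $B$. The ring $L^{\otimes j}$ is a Laurent polynomial ring, hence a domain. It therefore suffices to show that $v(x^{(a)})\geq0$ for all $a$ and every valuation $v$ of its field of fractions that is non-negative on $B$~\cite[Corollary 5.22]{AM}.

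Suppose that $v(x^{(a)})<0$ for some $a$. There are at most $j-1$ indices $b$ with $v(x^{(b)})\geq0$. For each of them, at most one $r$ satisfies $v(f_r(x^{(b)}))>0$, because the $f_r$ are pairwise comaximal. So we can choose $r<n$ such that $v(f_r(x^{(b)}))=0$ for all these $b$. For the other indices, $v(f_r(x^{(b)}))=\deg(f_r)\,v(x^{(b)})<0$. Thus
\[
v\bigl(f_r(x)^{\otimes j}\bigr)=\sum_{b=1}^jv\bigl(f_r(x^{(b)})\bigr)<0,
\]
although $f_r(x)^{\otimes j}\in B$. This proves the claim.

It follows that $R^{\otimes j}$ is a finitely generated $B$-module. Since $L^{\otimes j}$ is a finitely generated $R^{\otimes j}$-module, we are done.
\end{proof}

\begin{notation}
From now on, $Y$ is the set~\eqref{eq:Y} and $S=S_Y$. For $m\geq1$, we let $Q_m=\{q^{m!}:q\in Q_0\}$, a normal subgroup of finite index in $Q$, and we let $\mathfrak a_m$ be the kernel of $\Z Q\to\Z[Q/Q_m]$.
\end{notation}

\begin{proposition}
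\label{pro:exterior}
Let $E$ be a free $\Z Q$-module of finite rank, let $K$ be a submodule of $E$, and let $K^{(m)}$ be the image of $K$ in $E/\mathfrak a_mE$. Let $0\leq j\leq n$.
\begin{enumerate}
\item The $S$-module $\ext{j}K$ is finitely generated.
\item The sequence $(\ext{j}K^{(m)})_m$ approximates $\ext{j}K$.
\item If $Q$ is abelian, a finite presentation of the $S$-module $\ext{j}K$, with explicit generators, can be computed from a presentation of $Q$ and finitely many generators of $K$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $j\geq1$.

(1) The $L$-module $K$ is finitely generated. So $K^{\otimes j}$ is finitely generated over $L^{\otimes j}$, and therefore over $S$. The module $\ext{j}K$ is a quotient of it.

(2) The maps $\ext{j}K\to\ext{j}K^{(m)}$ are surjective. By compactness, so is the map from the completion of $\ext{j}K$ to the limit of the completions. For injectivity, we show that every finite quotient module $N$ of $\ext{j}K$ factors through some $\ext{j}K^{(m)}$.

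Let $\mathfrak c\subseteq S$ be the annihilator of $N$. By Proposition~\ref{pro:norms}, the ideal $\mathfrak cL^{\otimes j}$ has finite index in $L^{\otimes j}$. Intersecting its preimages under the $j$ inclusions $L\to L^{\otimes j}$, we get an ideal $\mathfrak b$ of finite index in $L$. The map $K^{\otimes j}\to N$ kills $\mathfrak cK^{\otimes j}$, so it kills every tensor with a factor in $\mathfrak bK$. By the Artin--Rees lemma, $K\cap\mathfrak b^rE\subseteq\mathfrak bK$ for some $r$. As $L/\mathfrak b^r$ is finite, for large $m$ we have $q-1\in\mathfrak b^r$ for all $q\in Q_m$. Then $\mathfrak a_mE\subseteq\mathfrak b^rE$, so the kernel of $K\to K^{(m)}$ lies in $\mathfrak bK$. This gives the factorization.

(3) Here $R=L$. We find a basis of a suitable $Q_0$ and take for the $x_l$ the elements $t^{\pm1}-1$ with $t$ in this basis, so that $Y$ is explicit. Let $Z$ be the set of copies of the elements $t^{\pm1}$ in the factors of $L^{\otimes j}$. Each element of $Z$ satisfies a monic equation over $S$, which we find by exhaustive search. This yields finitely many monomials in $Z$ that generate $L^{\otimes j}$ over $S$. Multiplying them by tensor products of generators of the $L$-module $K$, we get generators of $\ext{j}K$ over $S$.

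Since $K$ and $E$ are free abelian groups, the antisymmetrization map $\ext{j}K\to E^{\otimes j}$ is injective, and it is $S$-linear. Now $E^{\otimes j}$ is free of finite rank over $L^{\otimes j}$, which is an explicit quotient of the polynomial ring over $S$ with variables indexed by $Z$. We compute the relations over this polynomial ring between the images of our generators. The relations over $S$ are those which do not involve the new variables, and generators for them can be computed.
\end{proof}

\section{Magnus groupoids}
\label{sec:groupoids}
\begin{definition}
A \emph{Magnus module} is a left $\Z Q$-module $P$ with a homomorphism $\pi\colon P\to\Z Q$ whose image is $I$. A morphism of Magnus modules is a homomorphism commuting with $\pi$. We put
\[
A(P)=\ker\pi,\qquad G(P)=\{(p,q)\in P\rtimes Q:\pi(p)=q-1\}.
\]
\end{definition}

The set $G(P)$ is a subgroup of $P\rtimes Q$, and it is an extension of $A(P)$ by $Q$. The Magnus embedding~\cite{Magnus,RS} shows that every extension with abelian kernel arises in this way.

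\begin{lemma}
\label{lem:magnus}
Let $G$ be a finitely generated group with an abelian normal subgroup $A$ such that $G/A=Q$. Then $G\cong G(P)$ for a Magnus module $P$ which is finitely generated over $\Z Q$.
\end{lemma}
\begin{proof}
Let $I_G$ be the augmentation ideal of $\Z G$ and let $P=\Z Q\otimes_{\Z G}I_G$. It is generated by the elements $1\otimes(g-1)$ with $g$ in any generating set of $G$. By~\cite[Theorem VI.6.3]{HS}, there is an exact sequence
\[
0\longrightarrow A\longrightarrow P\stackrel{\pi}{\longrightarrow}I\longrightarrow0,
\]
where $a\mapsto1\otimes(a-1)$ and $\pi(1\otimes(g-1))=gA-1$. The map $g\mapsto(1\otimes(g-1),gA)$ is a homomorphism $G\to G(P)$. It induces the identity on $A$ and on $Q$, so it is bijective.
\end{proof}

\begin{definition}
The \emph{Magnus groupoid} of $P$ has $X=1+I$ as its set of objects. For each $u\in X$ and $p\in P$, it has an arrow $p$ from $u$ to $u+\pi(p)$. Arrows are composed by addition. We denote its nerve by $N(P)$, so that $N_j(P)=X\times P^j$.
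\end{definition}

The set $X$ is closed under multiplication, and it acts on the groupoid by functors. On the nerve, the action is
\[
v\cdot(u,p_1,\dots,p_j)=(vu,vp_1,\dots,vp_j).
\]
In particular $Q$ and $\Sigma$ act, and their actions commute. So the unnormalized chain complex $\Z[N(P)]$ is a complex of $\Z Q$-modules and of $S$-modules, where $s_y$ acts by the simplicial map $y$. Note that this map is not the one given by regarding $y$ as an element of the group ring acting on chains.

\begin{definition}
Fix a resolution $W\to\Z$ by finitely generated free right $\Z Q$-modules; it exists because $\Z Q$ is Noetherian. We define $C(P)$ to be the total complex of $W\otimes_{\Z Q}\Z[N(P)]$. It is a complex of $S$-modules.
\end{definition}

\begin{proposition}
\label{pro:complex}
Let $P$ be a Magnus module. The following isomorphisms are natural in $P$.
\begin{enumerate}
\item $H_*(C(P))\cong H_*(G(P))$.
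\item If $A(P)$ is torsion-free as an abelian group, then $H_j(N(P))\cong\ext{j}A(P)$ as modules over $\Z Q$ and over $S$. The element $a_1\wedge\dots\wedge a_j$ corresponds to the class of $\sum_\sigma\sgn(\sigma)\,(1,a_{\sigma(1)},\dots,a_{\sigma(j)})$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $A=A(P)$ and $G=G(P)$.

(1) Let $D$ be the simplicial set with $D_j=P^{j+1}$, whose face maps omit a coordinate. Then $\Z[D]$ is a resolution of $\Z$. The group $G$ acts on $P$ by $(p,q)\cdot p'=p+qp'$, hence on $D$, and $A$ acts freely. The map
\[
(p_0,\dots,p_j)\longmapsto\bigl(1+\pi(p_0),\,p_1-p_0,\dots,p_j-p_{j-1}\bigr)
\]
identifies $D/A$ with $N(P)$. It is $Q$-equivariant, because $1+\pi(p+qp')=q(1+\pi(p'))$ for $(p,q)\in G$.

View $W$ as a complex of left $\Z G$-modules through $G\to Q$ and inversion. Then $W\otimes\Z[D]$, with the diagonal action, is a resolution of $\Z$. It is free over $\Z G$, since $Q$ acts freely on a basis of $W$ and $A$ acts freely on $D$. Taking coinvariants first under $A$ and then under $Q$ gives $C(P)$. A morphism of Magnus modules induces an equivariant map between these resolutions, which proves naturality.

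(2) The groupoid is connected because $\pi(P)=I$, and the group of arrows from any object $u$ to itself is $A$. So the inclusion $\iota_u$ of the nerve of $A$ at $u$ is a homotopy equivalence. As $P$ is abelian, any arrow from $u$ to $u'$ gives a homotopy between $\iota_u$ and $\iota_{u'}$. For $v\in X$, the map $v\circ\iota_1$ is the composite of multiplication by $v$ on $A$ with $\iota_v$. Hence $\iota_1$ identifies $H_j(A)$ with $H_j(N(P))$, and the action of $v$ with the map induced by $a\mapsto va$. Finally, the Pontryagin product is a natural isomorphism $\ext{j}A\to H_j(A)$ when $A$ is torsion-free~\cite[Theorem V.6.4]{Brown}, and it is given by the stated formula.
\end{proof}

\begin{remark}
The action of $\lambda\in\Sigma$ on $H_*(G(P))$ comes from an endomorphism of the group. Indeed, choose $z\in P$ with $\pi(z)=1-\lambda$. The map $p\mapsto\lambda p-z$ lifts the action of $\lambda$ to $D$, and it is equivariant for the endomorphism $(p,q)\mapsto(\lambda p+(q-1)z,q)$. These endomorphisms are of the kind considered in~\cite{BMO}. They commute only up to inner automorphisms, whereas $\Sigma$ acts strictly on the groupoid.
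\end{remark}

To deal with torsion in $A(P)$, we resolve $P$.

\begin{definition}
\label{def:T}
Let $\varphi\colon P_0\to P$ be a surjective morphism of Magnus modules such that $A(P_0)$ is torsion-free as an abelian group. For $i\geq0$, let
\[
P_i=\{(p_0,\dots,p_i)\in P_0^{i+1}:\varphi(p_0)=\dots=\varphi(p_i)\}.
\]
This is a Magnus module, with $\pi(p_0,\dots,p_i)=\pi(p_0)$, and we write $A_i=A(P_i)$. We define $T$ to be the total complex of the triple complex
\[
T_{a,i,j}=W_a\otimes_{\Z Q}\Z[N_j(P_i)],
\]
where the differential in $i$ is the alternating sum of the maps omitting a coordinate. We denote by $F_r$ the subcomplex formed by the terms with $a+i\leq r$, so that $F_{-1}=0$.
\end{definition}

\begin{proposition}
\label{pro:filtration}
There are isomorphisms, natural in $\varphi$,
\begin{align}
H_\ell(F_{n+1})&\cong H_\ell(C(P))\quad\text{for }\ell\leq n,\label{eq:top}\\
H_\ell(F_r/F_{r-1})&\cong\bigoplus_{a+i=r}W_a\otimes_{\Z Q}\ext{\ell-r}A_i\label{eq:layers}
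\end{align}
of $S$-modules, where negative exterior powers are zero. The right-hand side of~\eqref{eq:layers} is a finite direct sum of copies of the $S$-modules $\ext{\ell-r}A_i$ with $i\leq r$.
\end{proposition}
\begin{proof}
For fixed $j$, the set $N_j(P_i)$ consists of the $(i+1)$-tuples lying in one fibre of the surjection $N_j(P_0)\to N_j(P)$. So $\Z[N_j(P_\bullet)]$ is a direct sum, indexed by $N_j(P)$, of chain complexes of contractible simplicial sets. It is therefore a resolution of $\Z[N_j(P)]$. Since each $W_a$ is free, the map $T\to C(P)$ is a quasi-isomorphism. The quotient $T/F_{n+1}$ vanishes in degrees at most $n+1$, which gives~\eqref{eq:top}.

In $F_r/F_{r-1}$, only the differential in $j$ remains. Each $A_i\subseteq A_0^{i+1}$ is torsion-free, so~\eqref{eq:layers} follows from Proposition~\ref{pro:complex}(2). The last assertion holds because $W_a$ is free of finite rank.
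\end{proof}

\section{Homology of metabelian groups}
\label{sec:homology}
Let $G$ be a finitely generated virtually metabelian group. It has a metabelian normal subgroup of finite index. The derived subgroup $A$ of the latter is abelian and normal in $G$, and $Q=G/A$ is virtually abelian. We use Notation~\ref{not:Q} for this group $Q$.

By Lemma~\ref{lem:magnus}, we can write $G=G(P)$ and choose a surjection $\varphi$ from a free $\Z Q$-module $P_0$ of finite rank onto $P$. We make $P_0$ a Magnus module by means of $\pi\varphi$, and apply Definition~\ref{def:T}. Each $A_i$ is then a submodule of the free module $P_0^{i+1}$, so Proposition~\ref{pro:exterior} applies to it.

The three theorems of this section are proved by the same induction on $r$, using the exact sequences
\begin{equation}
\label{eq:five}
\begin{split}
H_{\ell+1}(F_r/F_{r-1})\to H_\ell(F_{r-1})&\to H_\ell(F_r)\\
&\to H_\ell(F_r/F_{r-1})\to H_{\ell-1}(F_{r-1})
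\end{split}
\end{equation}
for $1\leq r\leq n+1$ and $\ell\leq n$. By~\eqref{eq:layers}, the first and fourth terms involve only exterior powers of degree at most $n$. The same is true of $H_\ell(F_0)$.

\begin{thm}
\label{thm:module}
Let $G$ be a finitely generated virtually metabelian group and let $n\geq1$. Then $H_n(G)$ is a finitely generated module over a polynomial ring.
\end{thm}
\begin{proof}
By Proposition~\ref{pro:exterior}(1), the modules $H_\ell(F_0)$ and the first and fourth terms of~\eqref{eq:five} are finitely generated over $S$. Since $S$ is Noetherian, induction shows that $H_\ell(F_r)$ is finitely generated for all $\ell\leq n$ and $r\leq n+1$. Finally, $H_n(G)\cong H_n(F_{n+1})$ by~\eqref{eq:top} and Proposition~\ref{pro:complex}(1).
\end{proof}

\begin{corollary}
The group $H_n(G)$ is residually finite, and its torsion subgroup is a direct summand of finite exponent. For some $m\geq1$, the $\Z[1/m]$-module $H_n(G,\Z[1/m])$ is free.
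\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:approx}(1) and Proposition~\ref{pro:additive}(1).
\end{proof}

Our next goal is to show that the finite quotients of $G$ itself are enough to separate homology classes. We will use the fact that virtually polycyclic groups are good in the sense of Serre; see~\cite[Chapter I, \S2.6]{Serre} and~\cite[Section 3]{GJZ}. In particular, if $\Gamma$ is virtually polycyclic and $k\geq1$, then every class in $H^n(\Gamma,\Z/k)$ is inflated from a finite quotient of $\Gamma$.

\begin{thm}
\label{thm:finite}
Let $G$ be a finitely generated virtually metabelian group, let $n\geq1$ and let $0\neq c\in H_n(G)$. Then $G$ has a finite quotient $\bar G$ such that the image of $c$ in $H_n(\bar G)$ is non-zero.
\end{thm}
\begin{proof}
For $m\geq1$, let $K_m=A_0\cap\mathfrak a_mP_0$ and consider the Magnus modules
\[
P_0^{(m)}=P_0/K_m,\qquad P^{(m)}=P/\varphi(K_m).
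\]
The group $A(P_0^{(m)})=A_0/K_m$ embeds in $P_0/\mathfrak a_mP_0$, so it is free abelian of finite rank. Hence $G^{(m)}=G(P^{(m)})$ is a virtually polycyclic quotient of $G$. Moreover, Definition~\ref{def:T} applies to $P_0^{(m)}\to P^{(m)}$. We obtain modules $A_i^{(m)}$ and complexes $F_r^{(m)}$. They form inverse sequences in $m$, which receive compatible maps from $A_i$ and $F_r$.

We claim that $A_i\to A_i^{(m)}$ is surjective. An element of $A_i^{(m)}$ is represented by a tuple $(a_0,\dots,a_i)\in A_0^{i+1}$ with $\varphi(a_k)-\varphi(a_0)\in\varphi(K_m)$ for all $k$. Changing each $a_k$ by an element of $K_m$ puts this tuple in $A_i$, as claimed. Thus $A_i^{(m)}$ is the image of $A_i$ in $P_0^{i+1}/\mathfrak a_mP_0^{i+1}$.

By Proposition~\ref{pro:exterior}(2), the sequence $(\ext{j}A_i^{(m)})_m$ approximates $\ext{j}A_i$ for $j\leq n$. The modules $H_\ell(F_r^{(m)})$ with $\ell\leq n$ are finitely generated, as in the proof of Theorem~\ref{thm:module}. By~\eqref{eq:layers}, \eqref{eq:five} and Lemma~\ref{lem:approx}(2), induction on $r$ shows that they approximate $H_\ell(F_r)$. Taking $r=n+1$, we see that $(H_n(G^{(m)}))_m$ approximates $H_n(G)$. By Lemma~\ref{lem:approx}(1), the image $c'$ of $c$ in $H_n(G^{(m)})$ is non-zero for some $m$.

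The abelian group $H_n(G^{(m)})$ is finitely generated, so some homomorphism from it to a finite cyclic group $\Z/k$ does not kill $c'$. By the universal coefficient theorem, there is a class $u\in H^n(G^{(m)},\Z/k)$ with $\langle u,c'\rangle\neq0$. This class is inflated from a finite quotient $\bar G$ of $G^{(m)}$, and the image of $c'$ in $H_n(\bar G)$ is then non-zero.
\end{proof}

\begin{corollary}
Let $F$ be a free group of finite rank and let $N$ be a normal subgroup such that $G=F/N$ is virtually metabelian. Then $F/[N,F]$ is residually finite. In particular, the non-abelian exterior square $G\wedge G\cong[F,F]/[N,F]$ is residually finite.
\end{corollary}
\begin{proof}
Let $w\in F\setminus[N,F]$. The groups $G$ and $F/[F,F]$ are residually finite quotients of $F/[N,F]$, so we may assume that $w\in N\cap[F,F]$. By Hopf's formula, $w$ defines a non-zero class in $H_2(G)$. Theorem~\ref{thm:finite} gives a normal subgroup $N_1\supseteq N$ of finite index in $F$ with $w\notin[N_1,F]$. The group $F/[N_1,F]$ is finitely generated and virtually abelian, hence residually finite.
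\end{proof}

Recall that every finitely generated metabelian group has a finite \emph{metabelian presentation}: it is defined by finitely many generators and relators, together with the metabelian law~\cite{Hall54}.

\begin{thm}
\label{thm:algorithm}
There is an algorithm which, given $n\geq1$ and a finite metabelian presentation of a group $G$, computes a finite presentation of $H_n(G)$ as a module over a polynomial ring. Consequently, one can compute the rank of $H_n(G)$ and the exponent of its torsion subgroup. One can also decide whether $H_n(G)$ is a finitely generated abelian group and, if so, find its isomorphism type.
\end{thm}
\begin{proof}
We take $A=[G,G]$, so that the abelian group $Q$ can be read from the presentation. Let $P_0$ be free on the given generators. Then $P$ is the quotient of $P_0$ by the rows of Fox derivatives of the given relators, evaluated in $\Z Q$~\cite{Fox}. The metabelian law contributes nothing, since these derivatives vanish on the second derived subgroup of the free group. We can therefore decide membership in $P_i$, compute generators of $A_i$, and compute $W$ up to degree $n+1$. In each degree, $F_r$ and $F_r/F_{r-1}$ are free abelian groups on explicit countable bases, and the differential and the action of $S$ are computable.

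Say that a homology module of one of these complexes is \emph{known} if we have found finitely many cycles whose classes generate it, and finitely many defining relations between these classes. In a known module, the class of any cycle can be expressed in terms of the generators, by searching through all $S$-linear combinations of them and all boundaries. By Propositions~\ref{pro:exterior}(3), \ref{pro:complex}(2) and~\ref{pro:filtration}, the modules $H_\ell(F_r/F_{r-1})$ with $\ell-r\leq n$ and $r\leq n+1$ are known.

Write~\eqref{eq:five} as $M_1\to\dots\to M_5$, and suppose by induction that all its terms except $M_3$ are known. The four maps can be evaluated on cycles. So we can find matrices for $M_1\to M_2$ and $M_4\to M_5$, and then presentations of the cokernel $M'$ of the first map and the kernel $M''$ of the second. We have an exact sequence $0\to M'\to M_3\to M''\to0$.

By exhaustive search, we find cycles of $F_r$ that lift the generators of $M''$. Each defining relation of $M''$, evaluated on these lifts, gives an element of $M'$, which we also find by search. The generators of $M'$ and the lifts generate $M_3$. The relations of $M'$ and the equations just found are defining relations. Thus $M_3$ is known.

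After finitely many steps, $H_n(F_{n+1})\cong H_n(G)$ is known. The remaining assertions follow from Proposition~\ref{pro:additive}(2).
\end{proof}

\section{Schur multipliers}
\label{sec:multipliers}
We now construct groups whose Schur multiplier contains a given tensor product. The unwanted terms are removed by twisting with an algebraic unit.

\begin{notation}
Let $f=T^3-T-1$, let $\mathcal O=\Z[T]/(f)$, and let $\theta\in\mathcal O$ be the class of $T$.
\end{notation}

The elements $\theta$, $\theta+1=\theta^3$ and $\theta-1=(\theta^2+\theta)^{-1}$ are units of $\mathcal O$. Since $f(T)+T^3f(T^{-1})=-T(T+1)$, the element $f(\theta^{-1})$ is also a unit. Therefore
\begin{equation}
\label{eq:theta}
\frac{\mathcal O\otimes\mathcal O}{(\theta\otimes\theta-1)}\cong\frac{\mathcal O}{(f(\theta^{-1}))}=0,\qquad
\frac{\mathcal O\otimes\mathcal O}{(\theta\otimes\theta^{-1}-1)}\cong\mathcal O\cong\Z^3.
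\end{equation}

\begin{lemma}
\label{lem:twist}
Let $\Gamma$ be a finitely generated group, let $U$ be a finitely generated right $\Z\Gamma$-module, and let $V$ be a finitely generated left $\Z\Gamma$-module. Let $Q=\Gamma\times\langle t\rangle$ with $t$ of infinite order. There is a finitely generated $\Z Q$-module $A$ such that
\[
H_2(A\rtimes Q)\cong H_2(Q)\oplus(U\otimes_{\Z\Gamma}V)^3.
\]
A finite presentation of $A$ can be written down from finite presentations of $U$ and $V$.
\end{lemma}
\begin{proof}
Make $U$ a left module by inversion. Let $A=A'\oplus A''$, where $A'=U\otimes\mathcal O$ and $A''=V\otimes\mathcal O$. The group $\Gamma$ acts on the first factors, while $t$ acts as $\theta$ on $A'$ and as $\theta^{-1}$ on $A''$. Presentations of $A'$ and $A''$ are obtained from those of $U$ and $V$ by requiring that $f(t)$ and $f(t^{-1})$, respectively, kill the generators.

The central element $t$ acts trivially on $H_*(Q,A)$, and $t-1$ is invertible on $A$. So $H_*(Q,A)=0$. As the extension splits, the Lyndon--Hochschild--Serre spectral sequence gives
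\[
H_2(A\rtimes Q)\cong H_2(Q)\oplus(\ext{2}A)_Q.
\]
Now $\ext{2}A=\ext{2}A'\oplus(A'\otimes A'')\oplus\ext{2}A''$. By~\eqref{eq:theta}, the outer summands have no non-zero $t$-coinvariants, and $(A'\otimes A'')_Q\cong(U\otimes_{\Z\Gamma}V)\otimes\mathcal O$.
\end{proof}

Our first two applications concern abelian-by-nilpotent groups. When finitely generated, they still satisfy the maximal condition on normal subgroups and are residually finite~\cite{Hall54,Hall59}. Their homology, however, behaves quite differently.

\begin{example}
\label{ex:rationals}
Let $U$ be the free $\Z[1/2]$-module with basis $(e_k)_{k\in\Z}$, and put $e_ka=e_{k+1}$ and $e_kb=2^ke_k$. The commutator of $a$ and $b$ acts as $2^{\pm1}$. So $U$ is a cyclic right module over the Heisenberg group $\Gamma=\langle a,b\rangle$. Let $\rho=1-(b-1)a$ and $V=\Z\Gamma/\Z\Gamma\rho$. Then $U\otimes_{\Z\Gamma}V=U/U\rho$ is defined by the relations
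\[
e_k=(2^k-1)e_{k+1}\qquad(k\in\Z).
\]
It is thus the direct limit of copies of $\Z[1/2]$ under multiplication by $2^k-1$, for $k\geq1$. Every odd prime divides infinitely many of these numbers, so the limit is $\mathbb Q$.

Lemma~\ref{lem:twist} gives a finitely generated group, abelian-by-(nilpotent of class two), whose Schur multiplier has $\mathbb Q$ as a direct summand. The classes in this summand die in every finite quotient. Hence Theorems~\ref{thm:module} and~\ref{thm:finite} both fail for this group.
\end{example}

\begin{example}
\label{ex:undecidable}
No algorithm decides whether an integer polynomial $p$ of degree at most four has an integer zero~\cite{Matiyasevich}. By adding an unused variable, we may assume that the set of zeros of $p$ in $\Z^k$ is empty or infinite.

Let $U$ be the free $\Z[1/2]$-module with basis $(e_v)_{v\in\Z^k}$. For each integer polynomial $g$ of degree at most four in $k$ variables, put $e_v\beta_g=2^{g(v)}e_v$. The operators $\beta_g$ form a free abelian group $B$ of finite rank. Together with the translations $e_v\mapsto e_{v+w}$, they generate a nilpotent group $\Gamma=B\rtimes\Z^k$ of class at most five. The module $U$ is induced from the $\Z B$-module $\Z[1/2]e_0$. So it is generated by $e_0$, with defining relations $e_0\beta_g=2^{g(0)}e_0$ for the monomials $g$. For $V=\Z\Gamma/\Z\Gamma(\beta_p-1)$, we have
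\[
U\otimes_{\Z\Gamma}V\cong\bigoplus_{v\in\Z^k}\Z[1/2]/(2^{p(v)}-1).
\]
The rank of this group is the number of zeros of $p$.

By Lemma~\ref{lem:twist}, there is no algorithm which, given finite presentations of a nilpotent group $Q$ of class at most five and of a $\Z Q$-module $A$, decides whether $H_2(A\rtimes Q)$ has finite rank.
\end{example}

We return to metabelian groups and prove a converse of Theorem~\ref{thm:module}.

\begin{proposition}
\label{pro:realization}
Let $M$ be a finitely generated module over $\Z[y_1,\dots,y_k]$. There is a finitely generated metabelian group $G$ such that
\[
H_2(G)\cong\Z^{k(k+1)/2}\oplus M^{3\cdot2^k}.
\]
\end{proposition}
\begin{proof}
Let $\Gamma$ be free abelian on $t_1,\dots,t_k$. The map $y_i\mapsto t_i+t_i^{-1}$ makes $\Z\Gamma$ a free $\Z[y_1,\dots,y_k]$-module of rank $2^k$. Apply Lemma~\ref{lem:twist} to
\[
U=M\otimes_{\Z[y_1,\dots,y_k]}\Z\Gamma\quad\text{and}\quad V=\Z\Gamma.
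\]
Then $Q\cong\Z^{k+1}$, and $U\otimes_{\Z\Gamma}V\cong M^{2^k}$ as abelian groups.
\end{proof}

\begin{thm}
\label{thm:characterization}
Let $n\geq2$ and let $B$ be an abelian group.
\begin{enumerate}
\item The group $B$ is isomorphic to a direct summand of $H_n(G)$ for some finitely generated metabelian group $G$ if and only if it is isomorphic to a direct summand of the additive group of a finitely generated module over a finitely generated commutative ring.
\item The group $B$ embeds in $H_n(G)$ for some finitely generated metabelian group $G$ if and only if it embeds in $\bigoplus_\omega(\Z/m\oplus\Z[1/m])$ for some $m\geq1$.
\end{enumerate}
\end{thm}
\begin{proof}
Both conditions are necessary by Theorem~\ref{thm:module} and Proposition~\ref{pro:additive}(1).

Conversely, let $M$ be a finitely generated module over a finitely generated commutative ring, hence over a polynomial ring. By Proposition~\ref{pro:realization}, it is a direct summand of $H_2(G)$ for some finitely generated metabelian group $G$. By the K\"unneth formula, $H_2(G)$ is a direct summand of $H_n(G\times\Z^{n-2})$. This proves (1). For (2), take for $M$ the ring $(\Z/m\times\Z[1/m])[y]$, whose additive group is $\bigoplus_\omega(\Z/m\oplus\Z[1/m])$.
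\end{proof}

\end{document}
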